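\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{A Short Proof That Torsion-Free Nilpotent Groups Are Determined by the Division Rings of Fractions of Their Group Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be torsion-free nilpotent groups, not necessarily finitely generated. Lin and Wang showed that $G\cong H$ whenever $\Q[G]$ and $\Q[H]$ have isomorphic division rings of fractions. We give a short proof of this theorem. Their theory of weighted rational function fields is replaced by an elementary cancellation theorem for free abelian direct factors, whose hypotheses are read off from two valuations on the center of the division ring. The proof works over every field of characteristic zero. A trace computation extends the result to all torsion-free locally nilpotent groups.
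\end{abstract}

\section{Introduction}

The isomorphism problem for group rings asks how much a group algebra remembers about its group. When $G$ is torsion-free nilpotent and $k$ is a field, $k[G]$ is an Ore domain, and the same question can be asked of its division ring of fractions $D_k(G)$. Farkas, Schofield, Snider, and Stafford \cite{FSSS} showed that this division ring distinguishes finitely generated torsion-free nilpotent groups. Lin and Wang removed finite generation, first for abelian groups \cite{LW1}, answering a question of Rickard, and then in general \cite{LW2}. Our purpose is to give a simpler proof of their general result.

\begin{theorem}[Lin--Wang]\label{thm:main}
Let $k$ be a field of characteristic zero, and let $G$ and $H$ be torsion-free nilpotent groups. If $D_k(G)$ and $D_k(H)$ are isomorphic as $k$-algebras, then $G\cong H$. In particular, a ring isomorphism $D_\Q(G)\cong D_\Q(H)$ implies $G\cong H$.
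\end{theorem}

The proof in \cite{LW2} produces a group $E=G\times C=H\times C'$ with $C$ and $C'$ free abelian. Such factors cannot be cancelled in general, and most of that paper is spent getting from here to $G\cong H$. This is done by building an auxiliary field with an action of a character group and applying an isomorphism theorem for weighted function fields. That theorem in turn requires invariants modulo $p$, an exterior-power criterion of Reichstein and Youssin, a separate treatment of countable rank, and a transfinite patching argument.

We show that $C$ and $C'$ can be cancelled directly, provided they are chosen as kernels of valuations. For an abelian group $A$, write $\rank A=\dim_\Q(\Q\otimes A)$. Call a homomorphism of abelian groups, with kernel $N$ and cokernel $M$, \emph{tame} if
\begin{enumerate}
\item[(T1)] $M$ is generated by at most $|N|$ elements, and $M$ is trivial if $N$ is trivial;
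\item[(T2)] $\rank M\le\rank N$;
\item[(T3)] $M$ is finitely generated if $\rank M=\rank N<\infty$.
\end{enumerate}

\begin{theorem}\label{thm:cancel}
Let $E=G\times C=H\times C'$ be two internal direct decompositions of an arbitrary group, with $C$ and $C'$ free abelian. If the projection $\varphi:C\to C'$ along $H$ and the projection $\psi:C'\to C$ along $G$ are both tame, then $G\cong H$.
\end{theorem}

The idea is that the generalized kernels of $\psi\varphi$ and $\varphi\psi$ have the same rank $\kappa$. If $\kappa$ is finite, only finitely many copies of $\Z$ have to be cancelled. If $\kappa$ is infinite, both $G$ and $H$ have a free abelian direct factor of rank $\kappa$, which absorbs the difference between them.

Section~\ref{sec:cancel} proves Theorem~\ref{thm:cancel}. Section~\ref{sec:field} obtains tame projections from valuations, Section~\ref{sec:center} compares $G$ and $H$ inside the division ring, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:local}, which is not needed for that proof, extends the theorem to locally nilpotent groups. This class strictly contains the hypercentral groups treated in \cite[Section 12]{LW2}.

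Several ingredients are borrowed, and we prove each of them. Lemma~\ref{lem:hirshon} is a form of Hirshon's cancellation theorem \cite{Hirshon75,Hirshon77}; his work and Malcev--Neumann series are already used in \cite{FSSS}. Lemma~\ref{lem:erdos} goes back to J.~Erd\H{o}s \cite{Erdos}, and its disjoint-support argument also appears in \cite[Section 5]{LW2}. Lemma~\ref{lem:free} and its proof are from \cite{LW1}, with antecedents in May \cite{May}. The estimates in Proposition~\ref{prop:tame} are the usual proof of Abhyankar's inequality \cite{Abhyankar}, which \cite[Sections 2--4]{LW2} applies to a different field. Section~\ref{sec:center} condenses \cite[Sections 7--8]{LW2}, and the group $E$ is that of \cite[Section 9]{LW2}. Our contribution is Theorem~\ref{thm:cancel}, the choice of complements that makes it applicable, and the extension in Section~\ref{sec:local}.

\section{Cancellation of Free Abelian Direct Factors}\label{sec:cancel}

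This section proves Theorem~\ref{thm:cancel} after three elementary lemmas. We use without comment that subgroups of free abelian groups are free, and that a subgroup of an abelian group with free quotient is a direct summand.

\begin{lemma}\label{lem:hirshon}
If $H$ has an infinite cyclic direct factor and $H\times\Z^r\cong G\times\Z^r$ with $r$ finite, then $H\cong G$.
\end{lemma}

\begin{proof}
By induction we may take $r=1$. Write $H\cong H_0\times\Z$ and $\Gamma=H_0\times\Z^2=G\times\langle c\rangle$. Let $f:\Gamma\to\Z$ be the $c$-coordinate. Choose a basis $a,b$ of $\Z^2$ with $f(a)=0$, and let $g:\Gamma\to\Z$ be the $a$-coordinate. The homomorphism $\chi=g+(1-g(c))f$ takes the value $1$ on both central elements $a$ and $c$. Hence $\Gamma=\ker\chi\times\langle a\rangle=\ker\chi\times\langle c\rangle$, and
$H\cong\Gamma/\langle a\rangle\cong\Gamma/\langle c\rangle\cong G$.
\end{proof}

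In a free abelian group with a fixed basis, a vector is \emph{primitive} if its coordinates have greatest common divisor $1$. Such a vector generates a direct summand of the span of its support. Therefore primitive vectors with pairwise disjoint supports form a basis of a direct summand.

\begin{lemma}\label{lem:erdos}
Let $K$ be a subgroup of infinite rank $\kappa$ in a free abelian group $C$, with $C/K$ torsion-free. Then $K$ contains a direct summand of $C$ of rank $\kappa$.
\end{lemma}

\begin{proof}
Fix a basis of $C$, and take a maximal set $S$ of primitive vectors in $K$ with pairwise disjoint supports. If $|S|<\kappa$, these supports cover fewer than $\kappa$ coordinates, so some nonzero vector of $K$ vanishes on all of them. Divide it by the greatest common divisor of its coordinates. The result lies in $K$ because $C/K$ is torsion-free, and this contradicts maximality. Thus $S$ spans the required summand.
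\end{proof}

For the rest of the section, let $E=G\times C=H\times C'$ with $C,C'$ free abelian, hence central. Let $\varphi:C\to C'$ and $\psi:C'\to C$ be the projections, and put
\[
N=\ker\varphi=C\cap H,\qquad M=\coker\varphi .
\]
Computations within $C$ or $C'$ are written additively. The next lemma does not assume tameness.

\begin{lemma}\label{lem:exchange}
The group $N$ is a direct factor of $H$. If $X$ is a direct summand of $C'$ that maps onto $M$, and $Y=\varphi^{-1}(X)$, then
\[
H\times X\cong G\times Y,
\]
and there is an exact sequence $0\to N\to Y\to X\to M\to0$.
\end{lemma}

\begin{proof}
Let $X$ be any direct summand of $C'$, and put $Y=\varphi^{-1}(X)=C\cap HX$. The quotient $C/Y$ embeds in the free abelian group $C'/X$. Hence $Y$ is a direct factor of $C$, so of $E$, and so of the intermediate subgroup $HX=H\times X$. The case $X=0$ is the first assertion. If $X$ maps onto $M$, then $HXC=E$, and therefore $HX/Y\cong E/C\cong G$. The exact sequence is induced by $\varphi$.
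\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Consider the generalized kernels
\[
K=\bigcup_{n\ge1}\ker(\psi\varphi)^n\le C,\qquad
K'=\bigcup_{n\ge1}\ker(\varphi\psi)^n\le C'.
\]
The identities $(\varphi\psi)^n\varphi=\varphi(\psi\varphi)^n$ and $\psi(\varphi\psi)^n\varphi=(\psi\varphi)^{n+1}$ show that $\varphi^{-1}(K')=K$. So $\varphi$ induces an exact sequence $0\to K/N\to K'\to M$, and (T2) gives
\begin{equation}\label{eq:rank}
\rank K'\le\rank(K/N)+\rank M\le\rank(K/N)+\rank N=\rank K .
\end{equation}
By symmetry, $K$ and $K'$ have the same rank $\kappa$.

\emph{Case 1: $\kappa$ is finite.} If $N=0$, then $M=0$ by (T1), and Lemma~\ref{lem:exchange} with $X=0$ gives $H\cong G$. Suppose $N\ne0$, so that $H$ has an infinite cyclic direct factor by Lemma~\ref{lem:exchange}. Equality holds throughout \eqref{eq:rank}, so $\rank M=\rank N<\infty$, and $M$ is finitely generated by (T3). We may thus take $X$ in Lemma~\ref{lem:exchange} to be spanned by finitely many basis vectors of $C'$. The exact sequence there gives $\rank Y=\rank X$, and Lemma~\ref{lem:hirshon} yields $H\cong G$.

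\emph{Case 2: $\kappa$ is infinite.} Let $\pi:E\to C$ be the projection along $G$. For $x\in C$, the element $x\,\varphi(x)^{-1}$ of $E$ lies in $Z(H)$, and $\pi$ sends it to $(1-\psi\varphi)x$. Every $y\in K$ arises in this way, from the finite sum $x=\sum_{n\ge0}(\psi\varphi)^ny$. Hence $K\le\pi(Z(H))$.

Since $C$ is torsion-free, the definition of $K$ shows that $C/K$ is torsion-free. By Lemma~\ref{lem:erdos}, $K$ contains a direct summand $W$ of $C$ of rank $\kappa$. Composing $\pi|_H$ with a projection $C\to W$ gives a homomorphism $H\to W$ that maps $Z(H)$ onto $W$. As $W$ is free abelian, it has a section with values in $Z(H)$. So $H$ has a free abelian direct factor of rank $\kappa$, and by symmetry so does $G$. Neither group, therefore, changes up to isomorphism when multiplied by a free abelian group of rank at most $\kappa$.

Finally, $|N|\le|K|=\kappa$, so by (T1) we may take $X$ in Lemma~\ref{lem:exchange} to be spanned by at most $\kappa$ basis vectors of $C'$. Then $\rank Y\le\rank N+\rank X\le\kappa$, and
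\[
H\cong H\times X\cong G\times Y\cong G.\qedhere
\]
\end{proof}

\section{Valuations on Fraction Fields of Abelian Group Algebras}\label{sec:field}

We now construct the free abelian groups and the tame maps to which Theorem~\ref{thm:cancel} will be applied. From here on, $k$ has characteristic zero and groups are written multiplicatively. For a torsion-free abelian group $U$, let $k(U)$ be the fraction field of $k[U]$.

\begin{lemma}\label{lem:free}
The group $\Delta_k(U)=k(U)^\times/k^\times U$ is free abelian.
\end{lemma}

\begin{proof}
Recall that the union of a continuous well-ordered chain of abelian groups is free if the first term and all successive quotients are free. Also, if $U\le U'$, then $\Delta_k(U)\to\Delta_k(U')$ is injective: an equation $a=cu'b$ with $0\ne a,b\in k[U]$, $c\in k^\times$, and $u'\in U'$ forces $u'\in U$, by comparing supports.

First let $U=t^\Q$ be a copy of $\Q$. Then $\Delta_k(U)$ is the union of the groups $P_n=\Delta_k(\langle t^{1/n!}\rangle)$. A basis of $P_n$ is given by the monic irreducible polynomials $p$ with $p(0)\ne0$, and the inclusion $P_n\to P_{n+1}$ sends $p(s)$ to $p(s^{n+1})$. In characteristic zero the polynomials $p(s^{n+1})$ have simple roots, and no two of them share a root. They are therefore primitive vectors of $P_{n+1}$ with disjoint supports. Hence each $P_{n+1}/P_n$ is free, and so is $\Delta_k(t^\Q)$.

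In general, injectivity allows us to replace $U$ by its divisible hull, a direct sum of groups $t_\alpha^\Q$ indexed by an ordinal. Let $U_\alpha$ be generated by the summands of index less than $\alpha$, and put $L_\alpha=k(U_\alpha)$. The groups $\Delta_k(U_\alpha)$ form a continuous chain from the trivial group to $\Delta_k(U)$. Its successive quotients
\[
k(U_{\alpha+1})^\times/L_\alpha^\times t_\alpha^\Q=\Delta_{L_\alpha}(t_\alpha^\Q)
\]
are free by the first case.
\end{proof}

Suppose that one extension $F$ of $k$ has two presentations $F=k(U)=k(V)$, and regard $U$ and $V$ also as subgroups of $A=F^\times/k^\times$. Choose a group ordering of $U$. The formula
\[
v(a/b)=(\min\supp a)(\min\supp b)^{-1}\qquad(0\ne a,b\in k[U])
\]
defines a valuation $v:F^\times\to U$ that is trivial on $k^\times$ and is the identity on $U$. Let $C$ be its kernel in $A$, and define $C'$ in the same way from an ordering of $V$. Then
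\begin{equation}\label{eq:A}
A=U\times C=V\times C',
\end{equation}
and $C\cong\Delta_k(U)$ and $C'\cong\Delta_k(V)$ are free abelian.

\begin{proposition}\label{prop:tame}
The projections $C\to C'$ along $V$ and $C'\to C$ along $U$ are tame.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat the first. Its kernel and cokernel are
\[
N=C\cap V=\ker(v|_V),\qquad M\cong A/VC\cong U/v(V).
\]
A finite sum of elements of $F^\times$ with distinct values is nonzero, and its value is the least of them. Consequently, for any subfield $L\subseteq F$,
\begin{equation}\label{eq:indep}
\text{elements with distinct values modulo $v(L^\times)$ are linearly independent over $L$.}
\end{equation}
Lemma~\ref{lem:exchange}, applied to \eqref{eq:A}, gives $V=V_0\times N$. Put $F_0=k(V_0)$. The elements of $V_0$ have distinct values, so $v(F_0^\times)=v(V_0)=v(V)$. Moreover, $F$ is generated over $F_0$ by a basis of the free abelian group $N$.

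(T1) Let $R$ be the $F_0$-span of $N$ in $F$. By \eqref{eq:indep}, the values of the nonzero elements of $R$ represent at most $\dim_{F_0}R\le|N|$ elements of $M$, one of which is the identity. These elements generate $M$, because $F$ is the fraction field of $R$.

(T2) Choose elements $u_i\in U$ whose images form a basis of $\Q\otimes M$. The monomials in the $u_i$ have distinct values modulo $v(F_0^\times)$. By \eqref{eq:indep}, the $u_i$ are algebraically independent over $F_0$, so $\rank M\le\trdeg_{F_0}F\le\rank N$.

(T3) Suppose both ranks equal $m<\infty$, and put $F_1=F_0(u_1,\dots,u_m)$. The extension $F/F_1$ is finitely generated and algebraic, hence finite. By \eqref{eq:indep}, $v(F_1^\times)$ has finite index in $U$. The nonzero terms of a polynomial in the $u_i$ over $F_0$ have distinct values, so $v(F_1^\times)=v(V)\langle u_1,\dots,u_m\rangle$. Thus $M$ is finitely generated.
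\end{proof}

\section{The Center and the Leading Coset}\label{sec:center}

We turn to the division ring. A single leading-term map will identify its center $F$ and show that the group $F^\times G$ is, up to isomorphism, independent of $G$.

We need three classical facts; see \cite[Chapter 13]{Passman} and \cite{Neumann}. A torsion-free nilpotent group admits a bi-invariant total ordering. Its group algebra over a field is an Ore domain. For any bi-ordered group $G$, the formal series $\sum x_g g$ ($x_g\in k$) with well-ordered support form a division ring $k((G))$, the Malcev--Neumann ring.

Let $G$ be torsion-free nilpotent, and put $U=Z(G)$ and $D=D_k(G)$. Roots in a bi-ordered group are unique, so an element with a central positive power is itself central. Hence $G/U$ is torsion-free nilpotent. Choose bi-orderings of $G/U$ and $U$, and bi-order $G$ by declaring $g>1$ if $gU>1$ in $G/U$, or if $g$ is a positive element of $U$. The universal property of Ore fractions embeds $D$ in $k((G))$.

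For a nonzero series $x$, let $\nu(x)\in G/U$ be the least coset that meets $\supp x$, and let $\ell(x)$ be the part of $x$ supported on that coset. Both maps are multiplicative, because $G/U$ is bi-ordered and $k((G))$ has no zero divisors. The map $\ell$ sends $k[G]\setminus\{0\}$ into the group $k(U)^\times G$. It fixes this group pointwise, since $k(U)\subseteq k((U))$. Taking fractions, we obtain a retraction of groups
\[
\ell:D^\times\longrightarrow k(U)^\times G .
\]

\begin{lemma}\label{lem:center}
The center of $D$ is $F=k(U)$.
\end{lemma}

\begin{proof}
The field $k(U)$ is central. Conversely, let $x\ne0$ be central. Conjugation by any element of $G$ is an order automorphism of the well-ordered set $\supp x$, and so fixes it pointwise. Thus $\supp x\subseteq U$. Then $x=\ell(x)$ is an element of $k(U)^\times G$ supported on $U$, so $x\in k(U)$.
\end{proof}

\begin{proposition}\label{prop:leading}
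Suppose that also $D=D_k(H)$, with $H$ torsion-free nilpotent. Then $\ell$ restricts to an isomorphism $F^\times H\to F^\times G$ that fixes $F^\times$ pointwise.
\end{proposition}

\begin{proof}
The group $F^\times H$ is nilpotent. Its center is $F^\times$, since an element commuting with $H$ is central in $D$. Every nontrivial normal subgroup of a nilpotent group meets the center nontrivially, and $\ell$ fixes $F^\times$. Hence $\ell$ is injective on $F^\times H$.

If $x\in F^\times H$ and $\nu(x)=1$, then $\ell(x)\in F^\times$ and $\ell(\ell(x))=\ell(x)$, so injectivity gives $x=\ell(x)\in F^\times$. Thus $\nu$ separates the cosets of $F^\times$ in $F^\times H$. By collecting terms, any $0\ne a\in k[H]$ can be written as $x_1+\dots+x_r$ with the $x_i\in F^\times H$ in distinct cosets of $F^\times$. The $\nu(x_i)$ are then distinct, so $\ell(a)=\ell(x_i)$ for the index with $\nu(x_i)$ least. Taking fractions gives $\ell(F^\times H)=\ell(D^\times)=F^\times G$.
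\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to assemble the pieces. Identify $D_k(G)$ and $D_k(H)$ by the given isomorphism, and put $U=Z(G)$ and $V=Z(H)$. By Lemma~\ref{lem:center}, the center of this division ring is $F=k(U)=k(V)$. Write $A=F^\times/k^\times=U\times C=V\times C'$ as in \eqref{eq:A}.

The group $G$ embeds in $E=F^\times G/k^\times$. Here $A$ is central, $E=GA$, and $G\cap A=U$, so $E=G\times C$. In the same way, $F^\times H/k^\times=H\times C'$. By Proposition~\ref{prop:leading}, the latter group is isomorphic to $E$ by a map that fixes $A$ pointwise. Denoting the image of $H$ by $H_1$, we have
\[
E=G\times C=H_1\times C',\qquad U\le G,\qquad V\le H_1 .
\]
The last two inclusions show that the projections between $C$ and $C'$ in $E$ agree with those in $A$. They are tame by Proposition~\ref{prop:tame}, and Theorem~\ref{thm:cancel} gives $G\cong H_1\cong H$. For $k=\Q$, every ring isomorphism is $\Q$-linear, which gives the final assertion. \qed

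\section{Extension to Torsion-Free Locally Nilpotent Groups}\label{sec:local}

Apart from orderability and the Ore condition, nilpotency was used only for the injectivity in Proposition~\ref{prop:leading}. That argument is unavailable for locally nilpotent groups, whose center may be trivial, as in the union of the unitriangular groups $\mathrm{UT}_n(\Z)$. In this section we replace it by a trace computation.

\begin{theorem}\label{thm:local}
Theorem~\ref{thm:main} holds for all torsion-free locally nilpotent groups $G$ and $H$, and in particular for torsion-free hypercentral groups.
\end{theorem}

\begin{proof}
Bi-orderability and the Ore condition pass from the finitely generated subgroups to the whole group. By uniqueness of roots, the central quotients are again torsion-free locally nilpotent. So the construction of $\ell$ and Lemma~\ref{lem:center} are unchanged, and we need only show that $\ell$ is injective on the locally nilpotent group $F^\times H$.

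Let $x_0\in F^\times H$ satisfy $\ell(x_0)=1$, and suppose that some $h\in H$ does not commute with $x_0$. The elements $x_{i+1}=hx_ih^{-1}x_i^{-1}$ lie in $\ker\ell$, and they are eventually $1$ because $\langle x_0,h\rangle$ is nilpotent. Let $z$ be the last nontrivial term and $x$ its predecessor. Then $h$ commutes with $z$, and $hxh^{-1}=zx$. For $y=(z-1)^{-1}x$ we obtain
\[
hyh^{-1}-y=(z-1)^{-1}(zx-x)=x .
\]
Let $\tau:k((G))\to k$ be the coefficient of the identity. The finite sum $\tau(ab)=\sum_g a_gb_{g^{-1}}$ is symmetric in $a$ and $b$, so $\tau(x)=\tau(hyh^{-1})-\tau(y)=0$. But $\ell(x)=1$ gives $\tau(x)=1$, a contradiction. Hence $x_0$ commutes with $H$, so $x_0\in F^\times$ and $x_0=\ell(x_0)=1$.
\end{proof}

\begin{remark}
The axiomatic statement in \cite[Theorem 12.5]{LW2} also follows from our proof. It assumes bi-orderability of the groups and of their central quotients, the Ore condition, and that every nontrivial normal subgroup of $F^\times H$ meets $F^\times$ nontrivially. Sections~\ref{sec:center} and~\ref{sec:proof} use nothing more.
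\end{remark}

\section{Concluding Remarks}

Characteristic zero enters only through Lemma~\ref{lem:free}. If $U$ is free abelian, that lemma holds over any field, because $k[U]$ is then a unique factorization domain with unit group $k^\times U$. Theorem~\ref{thm:local} is therefore valid in every characteristic when both groups have free abelian centers. In characteristic $p$, the identity $t-1=(t^{1/p^n}-1)^{p^n}$ shows that $\Delta_k(t^\Q)$ is not free, as observed in \cite{LW1}. We do not know whether the reconstruction theorem holds there for arbitrary centers.

\end{document}
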